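\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\id}{\mathrm{id}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\Ups}{\Upsilon}

\begin{document}

\title[Monotone geodesics and Karcher equations]{Monotone geodesics, Karcher equations and the uniqueness of the trace metric}
\author{Claude}
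\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 47A64, 53B05, 53C35; Secondary 15B48, 17C37}
\keywords{operator mean, Karcher mean, operator monotone function, affine connection, symmetric cone}

\begin{abstract}
We determine all smooth geometries on the cone of positive definite matrices whose geodesic means are monotone, without assuming any invariance. They are affine connections parametrized by the order-reversing maps of the cone into the interval $[0,I]$. Those that come from a Riemannian or Finsler metric are M\"obius transforms of the flat connection or of the connection of the trace metric. In particular, the congruence invariant metrics are the only complete Riemannian metrics with a monotone Karcher mean. The geometries that are defined compatibly in all dimensions correspond bijectively to the nonnegative operator monotone functions together with $\infty$, and here no regularity need be assumed. For each of them the Karcher equation is uniquely solvable on every Hilbert space and defines a monotone mean. Finally, the interior of a finite dimensional proper cone carries a complete connection with monotone geodesics if and only if the cone is symmetric.
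\end{abstract}

\maketitle

\section{Introduction}
Write $S(E)$ for the space of bounded self-adjoint operators on a Hilbert space $E$, and $\PP$ for the open cone of its positive invertible elements. For $n\times n$ matrices over $\FF=\mathbb R$ or $\mathbb C$ we write $H(n,\FF)$ and $P(n,\FF)$ instead. Every affine connection on this cone suggests a way of averaging. Two points are averaged along the geodesic joining them, and $k$ points by solving the Karcher equation
\begin{equation}\label{eq:karcher}
\sum_{i=1}^k w_i\log_X(A_i)=0,
\end{equation}
where $\log_X$ is the inverse of the exponential map. The first requirement for such an average to be an operator mean is that it be monotone in the positive definite order. This article determines the geometries that meet this requirement.

The model case is the trace metric $\Tr(X^{-1}HX^{-1}K)$, whose midpoint is the geometric mean. Bhatia and Holbrook \cite{BH} conjectured that its Karcher mean is monotone, and Lawson and Lim \cite{LL} proved it. The power means of Lim and P\'alfia \cite{LP} gave a second proof, which extends to infinite dimensions \cite{LL2}. Many other metrics on $P(n,\FF)$ are in use, such as the log-Euclidean metric \cite{AFPA}, the Bures--Wasserstein metric \cite{BJL} and the kernel metrics of Hiai and Petz \cite{HP}. The midpoints of the first two are known not to be monotone.

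P\'alfia \cite{P} classified the connections whose dividing points of geodesics are means in the sense of Kubo and Ando \cite{KA}, so that they are both monotone and congruence invariant. Their geodesic equations are
\begin{equation}\label{eq:kappa}
\gamma''=\kappa\,\gamma'\gamma^{-1}\gamma',\qquad 0\leq\kappa\leq2,
\end{equation}
and their geodesics are the power means; see also \cite{O,UYY}. The subsequent theory of generalized Karcher equations \cite{P,P2,HL} retains congruence invariance and gives up the connection. We retain the connection and give up every invariance, so that monotonicity is the only hypothesis.

In Section 2 we express monotonicity through parallel transport and curvature. In Section 3 we solve the resulting conditions for matrices of size $n\geq2$, allowing arbitrary sprays and hence Finsler metrics. The geodesic equations with monotone dividing points turn out to be exactly
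\begin{equation}\label{eq:G}
\gamma''=2\gamma'\bigl(\gamma+G(\gamma)\bigr)^{-1}\gamma',
\end{equation}
where $G$ is a smooth order-preserving map with positive semidefinite, possibly infinite, values (Theorem~\ref{thm:global}). The family \eqref{eq:kappa} is the case $G(X)=cX$.

Section 4 treats $G(X)=g(X)$, where $g\geq0$ is an operator monotone function, on an arbitrary Hilbert space. We prove that any two points are joined by a unique geodesic, and that \eqref{eq:karcher} has a unique solution, which is monotone and nonexpansive for the Thompson metric (Theorem~\ref{thm:karcher}). Unless $g$ is linear or infinite, these means lie outside the congruence invariant theory. In Section 5 we prove a converse in the spirit of Kubo and Ando: every monotone midpoint operation that is defined compatibly in all dimensions and obeys one bisection identity comes from a unique $g$ (Theorem~\ref{thm:free}). This also decides which quasi-arithmetic means of numbers have a monotone extension to matrices.

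Section 6 solves the metrization problem, and the answer is rigid. After a M\"obius change of variable, the geodesics of a monotone Riemannian or Finsler metric are straight lines or weighted geometric means. The complete monotone Riemannian metrics on $P(n,\FF)$, $n\geq2$, are exactly
\begin{equation}\label{eq:invariant}
\langle H,K\rangle_X=\alpha\Tr(X^{-1}HX^{-1}K)+\beta\Tr(X^{-1}H)\Tr(X^{-1}K),
\end{equation}
with $\alpha>0$ and $\alpha+n\beta>0$ (Theorem~\ref{thm:trace}). These all have the same Karcher mean. Thus the theorem of Lawson and Lim has a converse: monotonicity and completeness force both congruence invariance and the Karcher mean. In Section 7 we replace $P(n,\FF)$ by an arbitrary proper cone and show that a complete monotone geometry exists precisely when the cone is symmetric, that is, when it is the cone of squares of a Euclidean Jordan algebra. Walsh \cite{W} gave a different order-theoretic characterization of these cones, and means on a homogeneous cone are studied in \cite{Ko}.

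Several of the tools are classical. Our comparison lemma is the sweeping argument for cooperative systems \cite{PW}, combined with cross-positivity \cite{SV}. Testing monotonicity on cone fields is the viewpoint of \cite{MS}. The algebra in Lemma~\ref{lem:prolong} and in Section 7 concerns the prolongations of the Lie algebra of the cone, which are familiar from \cite{KN,KMO}. In the language of parabolic geometry, the connections of Section 3 are Weyl connections and the map $Q$ below is their Rho tensor up to normalization \cite{CS}. The metrizability of Weyl connections, without reference to an order, is studied in \cite{CSS}.

\section{Monotone geodesics and a comparison principle}
Let $\cV$ be a real Banach space ordered by a closed convex cone $C$ with $C\cap(-C)=\{0\}$ and nonempty interior $C^\circ$. Only two cases will occur: either $\dim\cV<\infty$, and then $C$ is called proper, or $\cV=S(E)$ and $C^\circ=\PP$. We write $x<y$ if $y-x\in C^\circ$. For $x\in C^\circ$ the formula $\|h\|_x=\inf\{\lambda\geq0:\pm h\leq\lambda x\}$ defines an equivalent norm. The dual cone is denoted by $C^*$.

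A linear map $T$ is \emph{positive} if $TC\subseteq C$. It is \emph{cross-positive} if $\xi(Th)\geq0$ whenever $h\in C$, $\xi\in C^*$ and $\xi(h)=0$. In finite dimensions, $T$ is cross-positive if and only if $e^{sT}$ is positive for all $s\geq0$ \cite{SV}. Hence the Lie algebra $\fg$ of the linear automorphism group $\Aut(C)$ consists of those $T$ for which both $T$ and $-T$ are cross-positive.

A \emph{spray} on an open set $\Omega\subseteq\cV$ is an equation $\gamma''=\mathcal S(\gamma,\gamma')$, where $\mathcal S(x,v)$ is smooth for $v\neq0$ and $\mathcal S(x,\lambda v)=\lambda^2\mathcal S(x,v)$ for $\lambda\geq0$. Its solutions are called geodesics. Every Finsler metric, which we take to be smooth off the zero section and strongly convex, has a spray. A \emph{connection} will mean a smooth torsion-free affine connection
\[
\nabla_vY=DY_x[v]-\Gamma_x(v,Y(x)).
\]
This is the case $\mathcal S(x,v)=\Gamma_x(v,v)$ with $\Gamma_x$ symmetric and bilinear. Torsion does not affect geodesics, so nothing is lost by excluding it.

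Let $\dim\cV<\infty$. By Whitehead's theorem \cite{Wh}, each point has arbitrarily small open neighborhoods $\mathcal O$ in which any $a,b$ are joined by exactly one geodesic $\gamma:[0,1]\to\mathcal O$. Put $M_t(a,b)=\gamma(t)$. For a connection one can take small Euclidean balls; then $M_t$ is smooth, and the velocities of these geodesics tend to zero with the radius.

\begin{definition}
A spray is \emph{monotone} if there is $t\in(0,1)$ such that every point has a neighborhood $\mathcal O$ as above on which $M_t$ is order preserving in both variables. A connection or a metric is monotone if its spray is.
\end{definition}

This is a weak requirement. It holds as soon as the Karcher mean of $k\geq2$ points, with some fixed positive weights, is monotone near the diagonal, as one sees by taking $A_2=\dots=A_k$.

Along a geodesic $\gamma$, put $L=\frac12\partial_v\mathcal S(\gamma,\gamma')$ and $N=\partial_x\mathcal S(\gamma,\gamma')$. For a general spray we assume here that $\gamma$ is nonconstant. The derivatives of families of geodesics, called Jacobi fields, are the solutions of $\cL J=0$, where
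\[
\cL J=J''-2LJ'-NJ.
\]
Define the parallel transport by $U'=LU$, $U(0)=\id$. Direct differentiation gives
\begin{equation}\label{eq:frame}
\cL(UZ)=UZ''+RUZ,\qquad R=L'-L^2-N.
\end{equation}

\begin{lemma}\label{lem:compare}
Suppose that $U(s)\in\Aut(C)$ and that $R(s)$ is cross-positive for $s\in[0,\rho]$. Suppose also that some $C^2$ curve $\Psi:[0,\rho]\to C^\circ$ satisfies $\cL\Psi<0$. If $\cL J\leq0$, $J(0)\geq0$ and $J(\rho)\geq0$, then $J\geq0$ on $[0,\rho]$.
\end{lemma}
\begin{proof}
Let $\lambda\geq0$ be the least number such that $\tilde J=J+\lambda\Psi\geq0$ on $[0,\rho]$, and assume $\lambda>0$. By compactness $\tilde J(s_0)\in\partial C$ for some $s_0$, and $s_0$ cannot be an endpoint. Choose $0\neq\xi\in C^*$ with $\xi(\tilde J(s_0))=0$. The function $\xi(U(s_0)U(s)^{-1}\tilde J(s))$ is nonnegative and vanishes at $s_0$. By \eqref{eq:frame} its second derivative there equals $\xi(\cL\tilde J)-\xi(R\tilde J)<0$, a contradiction.
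\end{proof}

\begin{proposition}\label{prop:criterion}
Let $\dim\cV<\infty$. If a spray is monotone, then $L\in\fg$ and $R$ is cross-positive along every nonconstant geodesic. For a connection the converse holds, and then $M_t$ is locally order preserving for every $t\in[0,1]$.
\end{proposition}
\begin{proof}
Let the spray be monotone, and let $a=\gamma(0)$, $b=\gamma(\varepsilon)$ with $\varepsilon>0$ small. A Jacobi field with $J(0)=0$ satisfies $J(s)=(s\,\id+s^2L(0)+O(s^3))J'(0)$. By the inverse function theorem $M_t$ is therefore smooth near $(a,b)$, and $\partial_bM_t$ maps $J(\varepsilon)$ to $J(t\varepsilon)$. Treating the fields that vanish at $\varepsilon$ in the same way, we obtain
\begin{align*}
\partial_bM_t&=t\bigl(\id-(1-t)\varepsilon L(0)\bigr)+O(\varepsilon^2),\\
\partial_aM_t&=(1-t)\bigl(\id+t\varepsilon L(0)\bigr)+O(\varepsilon^2).
\end{align*}
Both maps are positive, so $\pm L(0)$ are cross-positive. The origin of the parameter is arbitrary, whence $L(s)\in\fg$ and $U(s)\in\Aut(C)$ for all $s$.

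For a Jacobi field $J=UZ$ with $J(0)=0$, formula \eqref{eq:frame} gives $Z(s)=(s\,\id-\frac16s^3R(0)+O(s^4))Z'(0)$. Thus
\[
U(t\varepsilon)^{-1}\,\partial_bM_t\,U(\varepsilon)=t\Bigl(\id+\frac{1-t^2}{6}\,\varepsilon^2R(0)\Bigr)+O(\varepsilon^3).
\]
This map is positive, so $R(0)$ is cross-positive.

For the converse fix $e\in C^\circ$ and put $\Psi(s)=(1+s-s^2)e$. Then $\cL\Psi=-2e+O(\sup\|\gamma'\|)<0$ along the geodesics in a small ball. By Lemma~\ref{lem:compare}, both partial derivatives of $M_t$ are positive there. The ball is convex, so $M_t$ is order preserving.
\end{proof}

\section{The classification of monotone connections}
In this section $\cV=H(n,\FF)$ with $n\geq2$, and $C^\circ=P(n,\FF)$. The algebra $\fg$ consists of the maps $H\mapsto aH+Ha^*$ with $a\in M_n(\FF)$.

\begin{lemma}\label{lem:prolong}
\textup{(i)} If $\Gamma$ is symmetric and bilinear and $\Gamma(V,\cdot)\in\fg$ for every $V$, then $\Gamma(V,H)=V\Ups H+H\Ups V$ for a unique $\Ups\in H(n,\FF)$.

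\textup{(ii)} If a smooth map $F$ on a connected open subset of $\cV$ has $DF\in\fg$ everywhere, then $D^2F$ is constant.
\end{lemma}
\begin{proof}
(i) If $\Gamma(V,H)=aH+Ha^*$, then $\Tr(X^{-1}\Gamma(V,X))=2\operatorname{Re}\Tr a$ does not depend on $X>0$. Being linear in $V$, it equals $2\Tr(\Ups V)$ for some Hermitian $\Ups$. Differentiate in $X$ in the direction $H$, and then put $V=X$. This gives
\[
\Tr\bigl(X^{-1}HX^{-1}\Gamma(X,X)\bigr)=\Tr\bigl(X^{-1}\Gamma(H,X)\bigr)=2\Tr(\Ups H).
\]
Hence $\Gamma(X,X)=2X\Ups X$, and we polarize.

(ii) By (i), $D^2F[H,K]=H\Ups K+K\Ups H$ with a smooth function $\Ups$. The symmetry of $D^3F$ yields
\[
2H\,D\Ups[K]\,H=H\,D\Ups[H]\,K+K\,D\Ups[H]\,H.
\]
Take $H=xx^*$ with $x\neq0$, and put $y=D\Ups[H]x$. Multiplying on the left by the projection onto $x^\perp$, we find that $Ky\in\FF x$ for all Hermitian $K$. Since $n\geq2$, this forces $y=0$. Then $x^*D\Ups[K]x=0$ for all $x$ and $K$.
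\end{proof}

For a smooth function $\Ups$ with self-adjoint values, consider the connection
\begin{equation}\label{eq:weyl}
\Gamma_X(V,H)=V\Ups(X)H+H\Ups(X)V,\qquad\gamma''=2\gamma'\Ups(\gamma)\gamma',
\end{equation}
and the linear maps
\begin{equation}\label{eq:Q}
Q_X(H)=-D\Ups_X[H]-\Ups(X)H\Ups(X).
\end{equation}
Along a geodesic, put $V=\gamma'$ and $a=V\Ups$. Then $LH=aH+Ha^*$, and $U(s)$ is the congruence by the solution of $b'=ab$, $b(0)=I$. Moreover $NH=2V\,D\Ups[H]\,V$ and $a'-a^2=-VQ(V)$, so that
\begin{equation}\label{eq:R}
RH=2VQ(H)V-VQ(V)H-HQ(V)V.
\end{equation}
These formulas also hold on $S(E)$. If $H\geq0$, $\xi\in C^*$ and $\xi(H)=0$, then $\xi(cH+Hc^*)=0$ for every operator $c$, because $\xi((I+sc)H(I+sc)^*)\geq0$ for all real $s$. Hence $R$ is cross-positive whenever $Q$ is positive.

\begin{theorem}\label{thm:local}
A spray on an open subset of $H(n,\FF)$, $n\geq2$, is monotone if and only if it is a connection of the form \eqref{eq:weyl} and every $Q_X$ is a positive map.
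\end{theorem}
\begin{proof}
Sufficiency follows from the preceding computation and Proposition~\ref{prop:criterion}. Conversely, let the spray be monotone. Then $\partial_V\mathcal S(X,V)\in\fg$ on the connected set $V\neq0$. Lemma~\ref{lem:prolong} and Euler's identity $\mathcal S=\frac12\partial_V^2\mathcal S[V,V]$ give $\mathcal S(X,V)=2V\Ups(X)V$, where $\Ups(X)=\frac12\mathcal S(X,I)$ is smooth.

Let $x$ and $y$ be nonzero orthogonal vectors. The cross-positivity of \eqref{eq:R} gives $(Vy)^*Q(xx^*)(Vy)\geq0$ for every Hermitian $V$. Every vector is a unimodular multiple of some $Vy$. Thus $Q(xx^*)\geq0$, and $Q$ is positive.
\end{proof}

On the whole cone this differential inequality can be integrated.

\begin{theorem}\label{thm:global}
Let $n\geq2$. The formula
\begin{equation}\label{eq:Theta}
\Ups(X)=\Theta(X)\bigl(I+(X-I)\Theta(X)\bigr)^{-1}
\end{equation}
defines a bijection from the smooth order-reversing maps $\Theta:P(n,\FF)\to[0,I]$ onto the monotone sprays on $P(n,\FF)$. Every such spray satisfies $0\leq\Ups(X)\leq X^{-1}$. Moreover, $Q\equiv0$ if and only if $\Theta$ is constant.
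\end{theorem}
\begin{proof}
Suppose that $Q$ is positive. Fix $X>0$ and $x\neq0$, and put $p=x^*X^{-1}x$. The function $y(s)=x^*\Ups(X+sxx^*)x$ is defined on $(-1/p,\infty)$ and satisfies $y'\leq-y^2$. So $y$ is nonincreasing, and $(1/y)'\geq1$ wherever $y\neq0$. If $y(0)<0$, then $0>1/y(s)\geq1/y(0)+s$ for all $s>0$, which is absurd. If $y(0)>0$, then $0<1/y(s)\leq1/y(0)+s$ for $-1/p<s<0$, so $y(0)\leq p$. This proves $0\leq\Ups(X)\leq X^{-1}$.

For fixed $X$, formula \eqref{eq:Theta} maps $[0,I]$ bijectively onto $[0,X^{-1}]$, with inverse $\Theta=\Ups(I+(I-X)\Ups)^{-1}$. Indeed, the two matrices being inverted have the same eigenvalues as the positive definite matrices
\[
(I-\Theta)+\Theta^{1/2}X\Theta^{1/2}\quad\text{and}\quad(I-\Ups^{1/2}X\Ups^{1/2})+\Ups,
\]
respectively. For invertible $\Theta$ or $\Ups$ the relation reads $\Ups^{-1}-X=\Theta^{-1}-I$, and the assertion is clear. The general case follows by continuity.

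Put $W=(I+\Theta(X)(X-I))^{-1}$. Then $\Ups=W\Theta=\Theta W^*$ and $W=I-\Ups\cdot(X-I)$. Differentiating \eqref{eq:Theta} gives
\[
Q_X(H)=-W\,D\Theta_X[H]\,W^*.
\]
Since the cone is convex, $Q$ is positive everywhere exactly when $\Theta$ is order reversing. The last assertion follows from the same identity.
\end{proof}

\begin{remark}
With $G=\Theta^{-1}-I$ we obtain \eqref{eq:G}; the kernel of $\Theta$ is where $G$ is infinite. The choice $G(X)=cX$, $0\leq c\leq\infty$, gives \eqref{eq:kappa} with $\kappa=2/(1+c)$.
\end{remark}

\section{Karcher equations induced by operator monotone functions}
Let $\fG$ consist of the operator monotone functions $g:(0,\infty)\to[0,\infty)$ together with $g\equiv\infty$. Fix $g\in\fG$ and a complex Hilbert space $E$, and equip $\PP$ with the connection \eqref{eq:weyl} given by
\[
\Ups(X)=u(X),\qquad u(x)=\frac1{x+g(x)}.
\]
Write $\PP_r=[r^{-1}I,rI]$ for $r\geq1$. A finite $g$ is analytic and concave \cite[Chapter V]{B}. By the holomorphic functional calculus, $\Ups$ is smooth and each of its derivatives is bounded on each $\PP_r$. Furthermore,
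\begin{equation}\label{eq:three}
0\leq\Ups(X)\leq X^{-1},\qquad Q_X\text{ is positive},\qquad\Ups(X)+D\Ups_X[X]\geq0.
\end{equation}
The second property holds because $Q_X(H)=\Ups\,Dg_X[H]\,\Ups$, and the third because $u+xu'=u^2(g-xg')\geq0$. For $g\equiv\infty$ all three are trivial.

\begin{lemma}\label{lem:bounds}
Let $\gamma:[0,1]\to\PP$ be a geodesic from $A$ to $B$, where $A,B\in\PP_r$. Then $\gamma$ stays in $\PP_r$, $\|\gamma'\|\leq2r^3$, and
\begin{equation}\label{eq:logbounds}
A-AB^{-1}A\leq\gamma'(0)\leq B-A.
\end{equation}
\end{lemma}
\begin{proof}
We have $\gamma''\geq0$ and $(\gamma^{-1})''=2\gamma^{-1}\gamma'(\gamma^{-1}-\Ups)\gamma'\gamma^{-1}\geq0$. So $\gamma$ and $\gamma^{-1}$ are convex, which gives the first assertion and \eqref{eq:logbounds}. For $s\leq\frac12$, convexity on $[s,1]$ gives $\gamma'(s)\leq2rI$ and $(\gamma^{-1})'(s)\leq2rI$, whence $\|\gamma'(s)\|\leq2r^3$. For $s\geq\frac12$, reverse the geodesic.
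\end{proof}

We shall twice use the method of continuity: a norm continuous path of operators that is uniformly bounded below and contains one invertible operator consists of invertible operators.

\begin{lemma}\label{lem:jacobi}
There are $c,\delta>0$, depending only on $r$ and $g$, such that the following hold along every geodesic $\gamma:[0,1]\to\PP_r$.
\begin{itemize}
\item[(i)] If $\cL J\leq0$ and $J(0),J(1)\geq0$, then $J\geq0$. Also $\cL\gamma\leq0$.
\item[(ii)] For all $H_0,H_1\in S(E)$ there is a unique Jacobi field with $J(0)=H_0$ and $J(1)=H_1$. It satisfies $\|J'(0)\|\leq c(\|H_0\|+\|H_1\|)$.
\item[(iii)] If $H_0=\gamma(0)$ and $H_1=0$, then $J'(0)\leq\gamma'(0)-\delta\gamma(0)$.
\end{itemize}
\end{lemma}
\begin{proof}
By \eqref{eq:three}, $\cL\gamma=-2\gamma'(\Ups+D\Ups[\gamma])\gamma'\leq0$. By Lemma~\ref{lem:bounds} there is $\lambda>1$, depending only on $r$, with $\pm2(\gamma'-L\gamma)\leq(\lambda-1)\gamma$. If a scalar function $\chi\geq0$ satisfies $\chi''=-\lambda|\chi'|$, then
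\[
\cL(\chi\gamma)=\chi\,\cL\gamma+\chi''\gamma+2\chi'(\gamma'-L\gamma)\leq-|\chi'|\gamma.
\]
This applies to
\[
\chi_0(s)=\frac{e^\lambda-e^{\lambda s}}{e^\lambda-1},\qquad\chi_1(s)=1-e^{-\lambda s},
\]
and to $1+\chi_0$. Lemma~\ref{lem:compare} with $\Psi=(1+\chi_0)\gamma$ proves (i), on every subinterval $[0,\rho]$ as well.

Let $J$ be the Jacobi field with $J(0)=0$ and $J'(0)=V$, and put $T_\rho V=J(\rho)/\rho$. The path $T_\rho$ extends norm continuously to $[0,1]$ with $T_0=\id$. Comparison on $[0,\rho]$ gives $\pm J\leq\|J(\rho)\|_{\gamma(\rho)}\,\chi_1\gamma/\chi_1(\rho)$. Differentiating at $0$, we get
\[
\|V\|_{\gamma(0)}\leq\frac{\lambda\rho}{1-e^{-\lambda\rho}}\|T_\rho V\|_{\gamma(\rho)}\leq(1+\lambda)\|T_\rho V\|_{\gamma(\rho)}.
\]
So $T_1$ is invertible, with a uniform bound on its inverse. This is (ii) for $H_0=0$. In general, subtract the Jacobi field with initial data $(H_0,0)$, which is uniformly bounded by Gronwall's inequality.

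In the situation of (iii), comparison gives $J\leq\chi_0\gamma$, with equality at $0$. Hence (iii) holds with $\delta=-\chi_0'(0)$.
\end{proof}

The next lemma is a form of Hadamard's continuation argument.

\begin{lemma}\label{lem:continue}
Let $\mathcal Y$ be an open convex subset of a Banach space, and let $\Sigma$ be the zero set of a smooth map $F$ from an open subset of $\mathcal Y\times S(E)$ to $S(E)$. Assume that $\partial_2F$ is invertible on $\Sigma$. Assume also that the part of $\Sigma$ over any closed segment of $\mathcal Y$ is closed in $\mathcal Y\times S(E)$, and that $(\partial_2F)^{-1}\partial_1F$ is bounded on this part. If exactly one point of $\Sigma$ lies over some $y_0\in\mathcal Y$, then $\Sigma$ is the graph of a smooth map on $\mathcal Y$.
\end{lemma}
\begin{proof}
By the implicit function theorem, a segment lifts locally and uniquely to $\Sigma$ from any point over its origin. The lift is Lipschitz, so by closedness it extends over the whole segment. Lifting the segment between $y_0$ and $y$ in both directions gives a bijection between the two fibers. Smoothness again follows from the implicit function theorem.
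\end{proof}

\begin{theorem}\label{thm:geodesic}
Any $A,B\in\PP$ are joined by exactly one geodesic $\gamma:[0,1]\to\PP$, and $\log_A(B):=\gamma'(0)$ is smooth in $(A,B)$.
\end{theorem}
\begin{proof}
Let $\gamma_{A,V}$ be the geodesic with initial data $(A,V)$. Apply Lemma~\ref{lem:continue} with $\mathcal Y=\PP^2$ and $F(A,B;V)=\gamma_{A,V}(1)-B$, on the open set where this is defined. A segment of $\mathcal Y$ lies in some $\PP_r^2$, and the hypotheses on the derivatives are Lemma~\ref{lem:jacobi}(ii). Over the segment, the pairs $(\gamma,\gamma')$ stay in $\PP_r\times\{\|V\|\leq2r^3\}$, where the geodesic equation has a Lipschitz right-hand side. So if the initial data converge, these geodesics converge to a geodesic on $[0,1]$, which proves closedness. By Lemma~\ref{lem:bounds} with $r=1$, only the constant geodesic joins $I$ to $I$.
\end{proof}

Let $\omega=(w_1,\dots,w_k)$ be a positive probability vector and let $\bA=(A_1,\dots,A_k)\in\PP^k$. The Thompson metric is $d_\infty(A,B)=\inf\{s\geq0:e^{-s}B\leq A\leq e^sB\}$. Let $\varphi_g$ be a strictly increasing solution of
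\begin{equation}\label{eq:phi}
\varphi''(x)=-\frac{2\varphi'(x)}{x+g(x)},\qquad x>0.
\end{equation}

\begin{theorem}\label{thm:karcher}
For every $g\in\fG$, the Karcher equation \eqref{eq:karcher} has a unique solution $\Lambda_g(\omega;\bA)$ in $\PP$. It is smooth in $\bA$ and has the following properties.
\begin{itemize}
\item[(1)] $(\sum_iw_iA_i^{-1})^{-1}\leq\Lambda_g(\omega;\bA)\leq\sum_iw_iA_i$.
\item[(2)] $\Lambda_g(\omega;\bA)\leq\Lambda_g(\omega;\mathbb B)$ if $A_i\leq B_i$ for all $i$.
\item[(3)] $d_\infty(\Lambda_g(\omega;\bA),\Lambda_g(\omega;\mathbb B))\leq\max_id_\infty(A_i,B_i)$.
\item[(4)] $\Lambda_{g_0}\leq\Lambda_{g_1}$ if $g_0\leq g_1$.
\item[(5)] $\Lambda_g$ is invariant under simultaneous permutations of $\omega$ and $\bA$, and it commutes with unitary conjugations and direct sums.
\item[(6)] $t\mapsto\Lambda_g(1-t,t;A,B)$ is the geodesic from $A$ to $B$.
\item[(7)] If the $A_i$ commute, then $\Lambda_g(\omega;\bA)=\varphi_g^{-1}(\sum_iw_i\varphi_g(A_i))$.
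\end{itemize}
\end{theorem}
\begin{proof}
Put $F(\bA;X)=\sum_iw_i\log_X(A_i)$. By \eqref{eq:logbounds}, every zero $X$ satisfies the bounds in (1). Hence the zeros over $\PP_r^k$ lie in $\PP_r$ and form a closed set, and the only zero over $(I,\dots,I)$ is $I$.

Consider a zero over $\PP_r^k$, and put $T=\partial_XF$. Then $TH=\sum_iw_iJ_i'(0)$, where $J_i$ is the Jacobi field along the geodesic $\gamma_i$ from $X$ to $A_i$ with $J_i(0)=H$ and $J_i(1)=0$. If $H\geq0$, then $J_i\geq0$. Therefore $\xi(J_i'(0))\geq0$ for every positive functional $\xi$ with $\xi(H)=0$. So $T$ is cross-positive, and Lemma~\ref{lem:jacobi}(iii) gives $TX\leq-\delta X$.

We claim that, for $\rho\geq0$, the inequality $(T-\rho)H\leq0$ implies $H\geq0$. Otherwise $\tilde H=H+\lambda X$ lies on the boundary of $\PP$ for some $\lambda>0$. A nonzero positive functional $\xi$ vanishing on $\tilde H$ then gives
\[
0\leq\xi((T-\rho)\tilde H)\leq-\lambda\delta\,\xi(X)<0.
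\]
Applying the claim to $\delta^{-1}\|(T-\rho)H\|_XX\pm H$, we obtain $\|H\|_X\leq\delta^{-1}\|(T-\rho)H\|_X$. Since $T-\rho$ is invertible for large $\rho$, so is $T$, and $-T^{-1}$ is positive and uniformly bounded. The maps $\partial_{A_i}F$ are positive and uniformly bounded by Lemma~\ref{lem:jacobi}(i) and (ii). Lemma~\ref{lem:continue} now gives existence, uniqueness and smoothness. The derivative $D\Lambda_g=-T^{-1}\partial_{\bA}F$ is positive, which proves (2).

The Jacobi field along $\gamma_i$ with boundary values $X$ and $A_i$ is at most $\gamma_i$, by Lemma~\ref{lem:jacobi}(i). Comparing derivatives at $0$ and summing, we get $TX+\partial_{\bA}F[\bA]\leq0$. Applying $-T^{-1}$ gives $D\Lambda_g[\bA]\leq\Lambda_g$. Hence $\Lambda_g(\omega;\lambda\bA)\leq\lambda\Lambda_g(\omega;\bA)$ for $\lambda\geq1$, and together with (2) this proves (3).

So far we have used only \eqref{eq:three} and the bounds on the derivatives of $\Ups$. These hold for $\Ups_\rho=(1-\rho)\Ups_0+\rho\Ups_1$, where $\Ups_j$ belongs to $g_j$, because $\Ups\mapsto\Ups H\Ups$ is convex for $H\geq0$. By the implicit function theorem, the geodesics and the means depend smoothly on $\rho$. With the endpoints fixed, $J=\partial_\rho\gamma$ vanishes at $0$ and $1$ and satisfies $\cL J=2\gamma'(\Ups_1-\Ups_0)\gamma'\leq0$. Thus $J'(0)\geq0$, and the derivative of the mean is $-T^{-1}\partial_\rho F\geq0$. This proves (4).

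Property (5) follows from uniqueness. Property (6) follows from $\log_{\gamma(t)}(A)=-t\gamma'(t)$ and $\log_{\gamma(t)}(B)=(1-t)\gamma'(t)$. If $X$ and $A$ commute, then $\varphi_g^{-1}((1-s)\varphi_g(X)+s\varphi_g(A))$ is a geodesic by \eqref{eq:phi}. So $\log_X(A)=\varphi_g'(X)^{-1}(\varphi_g(A)-\varphi_g(X))$, and (7) follows.
\end{proof}

\begin{example}
For $g(x)=cx$ we obtain the power mean of \cite{LP} with exponent $(c-1)/(c+1)$, and $c=1$ gives the Karcher mean. A constant $g=c$ gives the resolvent average $(\sum_iw_i(A_i+cI)^{-1})^{-1}-cI$ of \cite{BMW}. The function $g(x)=\sqrt x$ gives a monotone operator version of the quasi-arithmetic mean with $\varphi'(x)=(1+\sqrt x)^{-4}$.
\end{example}

\section{The classification of geodesic operator means}
We now characterize the means of Section 4 by order and algebra alone.

\begin{definition}\label{def:midpoint}
A \emph{monotone midpoint} is a family of maps $m:P(n,\mathbb C)^2\to P(n,\mathbb C)$, $n\geq1$, such that
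\begin{itemize}
\item[(i)] $m(A,A)=A$ and $m(A,B)=m(B,A)$,
\item[(ii)] $m$ is order preserving in both variables,
\item[(iii)] $m$ commutes with unitary conjugations and with direct sums.
\end{itemize}
It is \emph{geodesic} if, in addition,
\begin{equation}\label{eq:bisect}
m\bigl(m(A,X),m(X,B)\bigr)=X\quad\text{whenever }X=m(A,B).
\end{equation}
\end{definition}

The identity \eqref{eq:bisect} comes from the theory of interpolational means \cite{FuK}. We use the following part of the noncommutative Loewner theorem \cite{PT}: a family satisfying (ii) and (iii) is real analytic for each $n$. The equivariance under similarities of Hermitian tuples, which is assumed in \cite{PT}, follows from (iii) by polar decomposition.

\begin{lemma}\label{lem:second}
For every monotone midpoint $m$ there is a unique $g\in\fG$ such that, for each $n$ and locally uniformly in $X$,
\begin{equation}\label{eq:second}
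m(X-V,X+V)=X-V(X+g(X))^{-1}V+O(\|V\|^4).
\end{equation}
\end{lemma}
\begin{proof}
The left-hand side is analytic and even in $V$. So it equals $X-\frac12\Gamma_X(V,V)+O(\|V\|^4)$ with $\Gamma_X$ symmetric and bilinear. Twice the derivative of $m$ in its first variable is the positive map
\[
H\mapsto H+\Gamma_X(V,H)-\tfrac12D\Gamma_X[H](V,V)+O(\|V\|^3).
\]
Let $n\geq2$. Replacing $V$ by $\pm\varepsilon V$ shows that $\Gamma_X(V,\cdot)\in\fg$. Hence $\Gamma$ has the form \eqref{eq:weyl}, and the map above equals
\[
H\mapsto(I+V\Ups)H(I+\Ups V)+VQ_X(H)V+O(\|V\|^3).
\]
Take $H=xx^*$, replace $V$ by $\varepsilon V$, and evaluate the quadratic form at $(I+\varepsilon\Ups V)^{-1}y$ with $y\perp x$. The first term drops out, and we get $y^*VQ_X(xx^*)Vy\geq0$. As in Theorem~\ref{thm:local}, $Q_X$ is positive.

By (iii), $\Ups(X)=\frac12\Gamma_X(I,I)$ commutes with unitary conjugations and direct sums. It is therefore given for all $n\geq1$ by the functional calculus of one scalar function. By Theorem~\ref{thm:global}, $\Theta(X)=\theta(X)$, where $0\leq\theta\leq1$ and $-\theta$ is operator monotone. Since $\theta$ is analytic and nonincreasing, it either vanishes identically or has no zeros. In both cases $g=1/\theta-1$ belongs to $\fG$. Uniqueness is clear from \eqref{eq:second}.
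\end{proof}

\begin{theorem}\label{thm:free}
The map $g\mapsto m_g:=\Lambda_g(\frac12,\frac12;\cdot,\cdot)$ is an order isomorphism from $\fG$ onto the set of geodesic monotone midpoints.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:karcher}, $m_g$ is a monotone midpoint, and it satisfies \eqref{eq:bisect} because geodesics are unique. Taylor expansion of a geodesic at its midpoint shows that $m_g$ satisfies \eqref{eq:second} with the same $g$. Together with Theorem~\ref{thm:karcher}(4), this shows that $m_{g_0}\leq m_{g_1}$ if and only if $g_0\leq g_1$.

Let $m$ be a geodesic monotone midpoint, and take $g$ from Lemma~\ref{lem:second}. Fix $n$ and $A,B\in[(1-\varepsilon)I,(1+\varepsilon)I]$ with $\varepsilon$ small. Inserting midpoints between neighbors $l$ times produces a chain $A=X_0,X_1,\dots,X_N=B$ with $N=2^l$. By (i) and (ii) it stays in the same order interval. By \eqref{eq:bisect} and induction on $l$,
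\[
X_j=m(X_{j-1},X_{j+1}),\qquad0<j<N.
\]
If $d_l=\max_j\|X_{j+1}-X_j\|$, then \eqref{eq:second} gives $d_{l+1}\leq\frac12d_l+cd_l^2$ for a constant $c$. For small $\varepsilon$ this implies $d_{l+1}\leq\frac34d_l$, and consequently $2^ld_l\leq d_0\prod_{i\geq0}(1+2cd_i)<\infty$. So the quotients $V_j=N(X_{j+1}-X_j)$ are bounded independently of $l$. Using \eqref{eq:second} once more, we get
\[
N(V_j-V_{j-1})=\tfrac12(V_j+V_{j-1})\,\Ups\Bigl(\frac{X_{j-1}+X_{j+1}}2\Bigr)(V_j+V_{j-1})+O(N^{-2}).
\]
By the Arzel\`a--Ascoli theorem, the piecewise linear interpolants of $(X_j)$ and $(V_j)$ converge along a subsequence to $\gamma$ and $\gamma'$, where $\gamma''=2\gamma'\Ups(\gamma)\gamma'$. This geodesic joins $A$ to $B$, and $\gamma(\frac12)=m(A,B)$. Thus $m=m_g$ near $(I,I)$. Both maps are real analytic, so they agree everywhere.
\end{proof}

\begin{corollary}
Let $\varphi$ be continuous and strictly monotone on $(0,\infty)$. The mean $\varphi^{-1}(\frac12\varphi(a)+\frac12\varphi(b))$ has an extension to matrices satisfying \textup{(ii)} and \textup{(iii)} of Definition~\ref{def:midpoint} if and only if $\varphi$ solves \eqref{eq:phi} for some $g\in\fG$.
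\end{corollary}
\begin{proof}
Sufficiency is Theorem~\ref{thm:karcher}(7). Conversely, an extension is idempotent by (iii), and averaging it with its transpose gives a monotone midpoint. This midpoint satisfies \eqref{eq:bisect} for $n=1$. The preceding proof, applied with $n=1$, shows that it equals some $m_g$ on scalars. Then $\varphi\circ\varphi_g^{-1}$ is a continuous solution of Jensen's equation, hence affine.
\end{proof}

\begin{remark}
If $m_g$ is positively homogeneous, then \eqref{eq:second} gives $g(x)=cx$ with $0\leq c\leq\infty$. So for symmetric means, the characterizations of the power means in \cite{P,UYY} remain true when congruence invariance is weakened to homogeneity and (iii).
\end{remark}

\section{The metrizability of monotone connections}
Metrizability will be used only through the following consequence.

\begin{lemma}\label{lem:parallel}
Let $C$ be a proper cone. If the parallel transports of a monotone connection on $C^\circ$ preserve a Riemannian or Finsler metric, then there is a parallel vector field $\sigma$ with values in $C^\circ$.
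\end{lemma}
\begin{proof}
By Proposition~\ref{prop:criterion}, $\Gamma_x(v,\cdot)\in\fg$ for all $x$ and $v$. So the parallel transport along any curve lies in $\Aut(C)$. The holonomy group at a point preserves a norm, hence its closure is a compact subgroup of $\Aut(C)$. Averaging a vector of $C^\circ$ over this subgroup gives a fixed vector in $C^\circ$, which we extend by parallel transport.
\end{proof}

Return to $P(n,\FF)$ with $n\geq2$. For a constant matrix $\Theta\in[0,I]$, denote the function \eqref{eq:Theta} by $\Ups_\Theta$. With $Z=X-I$, put
\[
W=(I+\Theta Z)^{-1},\qquad\Phi_\Theta(X)=ZW.
\]
The M\"obius map $\Phi_\Theta$ has Hermitian values and satisfies $\Phi_\Theta(X)-\Phi_\Theta(Y)=W(X)^*(X-Y)W(Y)$. It is therefore a diffeomorphism onto an open subset of $H(n,\FF)$.

\begin{theorem}\label{thm:metric}
Let $n\geq2$. The sprays of the monotone Riemannian or Finsler metrics on $P(n,\FF)$ are exactly the connections \eqref{eq:weyl} with
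\begin{equation}\label{eq:average}
\Ups=\tfrac12(\Ups_{\Theta_-}+\Ups_{\Theta_+}),
\end{equation}
where $\Theta_\pm\in[0,I]$ are constant and either $\Theta_-=\Theta_+$ or $\Theta_-<\Theta_+$. In the first case the connection is the pullback of the flat connection under $\Phi_{\Theta_-}$. In the second it is the pullback of the connection of the trace metric under $\Phi_{\Theta_-}+(\Theta_+-\Theta_-)^{-1}$.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:local}, the spray of a monotone metric is a connection \eqref{eq:weyl}. A Finsler metric whose spray is a connection is a Berwald metric, and is preserved by parallel transport \cite[Chapter 10]{BCS}. Take $\sigma$ from Lemma~\ref{lem:parallel} and put $\tau=\sigma^{-1}$. Then
\begin{equation}\label{eq:tau}
D\tau[H]=-\Ups H\tau-\tau H\Ups.
\end{equation}
Differentiate in the direction $K$, using \eqref{eq:Q} and \eqref{eq:tau}. The terms that do not contain $Q$ have a sum symmetric in $H$ and $K$. Hence $Q(K)H\tau+\tau HQ(K)$ is symmetric as well.

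At a fixed point, define $\tilde Q(K)=\tau^{-1/2}Q(\tau^{-1/2}K\tau^{-1/2})\tau^{-1/2}$. Then
\[
\tilde Q(K)H+H\tilde Q(K)=\tilde Q(H)K+K\tilde Q(H).
\]
Taking $H=I$ gives $2\tilde Q(K)=qK+Kq$ with $q=\tilde Q(I)$. Substituting this back gives $[q,[K,H]]=0$. The commutators $[K,H]$ span $\mathfrak{su}(n)$ or $\mathfrak{so}(n)$, so the Hermitian matrix $q$ is scalar. Thus
\[
D\Ups[K]=-\Ups K\Ups-\mu\,\tau K\tau
\]
for a smooth function $\mu\geq0$. Differentiating this equation and using \eqref{eq:tau} in the same way, we obtain $D\mu[H]\,\tau K\tau=D\mu[K]\,\tau H\tau$. So $\mu$ is constant.

It follows that $\Ups_\pm=\Ups\pm\sqrt\mu\,\tau$ satisfy $D\Ups_\pm[H]=-\Ups_\pm H\Ups_\pm$. By Theorems~\ref{thm:local} and~\ref{thm:global}, $\Ups_\pm=\Ups_{\Theta_\pm}$ with constant $\Theta_\pm\in[0,I]$. Evaluating at $I$, we see that $\Delta=\Theta_+-\Theta_-=2\sqrt\mu\,\tau(I)$ is zero or positive definite.

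Conversely, consider any connection \eqref{eq:average} of the stated form. It is monotone because $\Ups\mapsto\Ups H\Ups$ is convex for $H\geq0$. For a geodesic $\gamma$ put $Y=\Phi_{\Theta_-}(\gamma)$, and let $W$ belong to $\Theta_-$. Then $Y'=W^*\gamma'W$ and $W'=-\Ups_-\gamma'W$, so
\[
Y''=W^*(\gamma''-2\gamma'\Ups_-\gamma')W=Y'\,W^{-1}(\Ups_+-\Ups_-)(W^*)^{-1}\,Y'.
\]
If $\Delta=0$, this reads $Y''=0$. If $\Delta>0$, we use $\Ups_+-\Ups_-=W\Delta(I+Z\Theta_+)^{-1}$ to write the middle factor as
\[
\Delta(I+Z\Theta_+)^{-1}(I+Z\Theta_-)=(\Delta^{-1}+Y)^{-1}.
\]
The matrix $\Delta^{-1}+\Phi_{\Theta_-}(X)$ is thus invertible on the whole cone. It is positive definite at $I$, hence everywhere. So $\Delta^{-1}+Y$ solves \eqref{eq:kappa} with $\kappa=1$. In both cases the connection is the Levi-Civita connection of a pullback metric.
\end{proof}

\begin{theorem}\label{thm:trace}
Let $n\geq2$. A geodesically complete monotone Riemannian or Finsler metric on $P(n,\FF)$ has the geodesics
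\[
t\mapsto A^{1/2}(A^{-1/2}BA^{-1/2})^tA^{1/2}.
\]
The complete monotone Riemannian metrics are exactly the metrics \eqref{eq:invariant}.
\end{theorem}
\begin{proof}
Fix $X>0$ and $x\neq0$. Put $p=x^*X^{-1}x$ and $y_\pm=x^*\Ups_\pm(X)x$, so that $0\leq y_-\leq y_+\leq p$. The differential equation for $\Ups_\pm$ gives $x^*\Ups_\pm(X+sxx^*)x=y_\pm/(1+sy_\pm)$. Consequently $X+s(t)xx^*$ is a geodesic whenever
\[
s'=(1+sy_-)(1+sy_+).
\]
Completeness requires $\int(1+sy_-)^{-1}(1+sy_+)^{-1}\,ds$ to diverge at both ends of $(-1/p,\infty)$. This forces $y_-=0$ and $y_+=p$. Hence $\Ups(X)=\frac12X^{-1}$, which is the connection of the trace metric.

A Riemannian metric with this connection is determined by its value at $I$ through the parallel transport $H\mapsto X^{1/2}HX^{1/2}$. That value is invariant under the holonomy group, which consists of the conjugations by $SU(n)$ or $SO(n)$. This group acts irreducibly and nontrivially on the traceless Hermitian matrices, so the metric has the form \eqref{eq:invariant}. Conversely, the metrics \eqref{eq:invariant} are parallel for this connection, hence complete and monotone.
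\end{proof}

\begin{remark}
The Thompson metric is not covered by these theorems, since its norms are not smooth. The metrizability statement for $n=2$ in \cite{P} allows invariant forms that are not positive definite, and so concerns a different question.
\end{remark}

\section{Complete monotone connections and symmetric cones}
Let $C$ be a proper cone in a space $\cV$ of dimension $d$. It is \emph{symmetric} if it is self-dual for some inner product and $\Aut(C)$ is transitive on $C^\circ$. Put
\[
f(x)=\log\int_{C^*}e^{-\xi(x)}\,d\xi,\qquad x\in C^\circ.
\]
By \cite[Section I.3]{FK}, $D^2f_x$ is positive definite, the map $x\mapsto-Df_x$ is a bijection of $C^\circ$ onto $(C^*)^\circ$, and $f(Tx)=f(x)-\log|\det T|$ for $T\in\Aut(C)$. Differentiating the last identity, we get for $T\in\fg$
\begin{gather}
Df_x[Tx]=-\Tr T,\label{eq:f1}\\
D^2f_x[w,Tx]=-Df_x[Tw],\label{eq:f2}\\
D^2f_x[Tv,w]+D^2f_x[v,Tw]=-D^3f_x[Tx,v,w].\label{eq:f3}
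\end{gather}
If $C$ is symmetric, then the metric $D^2f$ makes $C^\circ$ a Riemannian symmetric space \cite{FK}, whose midpoint map is order preserving \cite{Lim,LL}. We call its connection canonical.

\begin{lemma}\label{lem:variance}
We have $D^2f_y[b,b]\geq4^{-d}\|b\|_y^2$ for all $y\in C^\circ$ and $b\in\cV$.
\end{lemma}
\begin{proof}
The left-hand side is the variance of $\xi(b)$ for the probability measure proportional to $e^{-\xi(y)}d\xi$ on $C^*$. Write $\xi=\rho\eta$ with $\eta\in\mathcal K=\{\eta\in C^*:\eta(y)=1\}$. Then $\rho$ and $\eta$ are independent, $\rho$ has a gamma distribution of variance $d$, and $\eta$ is uniform on $\mathcal K$. So the variance of $\xi(b)$ is at least the mean of $\eta(b)^2$. Let $|\eta(b)|$ attain its maximum $\|b\|_y$ at $\eta_0$. Then $|\eta(b)|\geq\frac12\|b\|_y$ on the set $\frac34\eta_0+\frac14\mathcal K$, which has probability $4^{1-d}$.
\end{proof}

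Let $\fg^{(1)}$ be the space of symmetric bilinear maps $\Gamma$ with $\Gamma(v,\cdot)\in\fg$ for all $v$, and put $\ell_\Gamma(v)=\Tr\Gamma(v,\cdot)$. By \eqref{eq:f2} and \eqref{eq:f1},
\begin{equation}\label{eq:ell}
D^2f_x[w,\Gamma(x,x)]=-Df_x[\Gamma(w,x)]=\ell_\Gamma(w).
\end{equation}
In particular, $\ell_\Gamma$ determines $\Gamma$.

\begin{proposition}\label{prop:dichotomy}
Either $C$ is symmetric, or there is $z\in C\setminus\{0\}$ such that $\Gamma(z,z)=0$ for all $\Gamma\in\fg^{(1)}$.
\end{proposition}
\begin{proof}
Let $\mathcal W=\{\ell_\Gamma:\Gamma\in\fg^{(1)}\}$. For $T\in\fg$ and $\Gamma\in\fg^{(1)}$, the formula $\tilde\Gamma(v,\cdot)=\Gamma(Tv,\cdot)-[T,\Gamma(v,\cdot)]$ defines an element of $\fg^{(1)}$ with $\ell_{\tilde\Gamma}=\ell_\Gamma\circ T$. So the subspace $\mathcal W$ is invariant under $\fg$.

Suppose first that $\mathcal W$ does not meet $(C^*)^\circ$. By separation, some $z\in C\setminus\{0\}$ is annihilated by $\mathcal W$. Let $\Gamma\in\fg^{(1)}$. By invariance, $\ell_\Gamma(\Gamma(v,z))=0$ for all $v$. Fix $e\in C^\circ$, and put $y=e+sz$ and $b=\Gamma(y,y)$ for $s>0$. By \eqref{eq:ell},
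\[
D^2f_y[b,b]=\ell_\Gamma(b)=\ell_\Gamma(\Gamma(e,e)).
\]
Lemma~\ref{lem:variance} gives $\pm\Gamma(y,y)\leq cy$ with $c$ independent of $s$. Dividing by $s^2$ and letting $s\to\infty$, we get $\Gamma(z,z)=0$.

Suppose now that $\ell_\Gamma\in(C^*)^\circ$ for some $\Gamma\in\fg^{(1)}$. Choose $e\in C^\circ$ with $-Df_e=\ell_\Gamma$, and use the inner product $\langle\cdot,\cdot\rangle=D^2f_e$. Put $L_v=\Gamma(v,\cdot)$. By \eqref{eq:f2} with $T=\id$ we have $\langle e,\cdot\rangle=\ell_\Gamma$, and then \eqref{eq:ell} gives $L_ee=e$. By \eqref{eq:f2} with $T=L_v$, the expression $\langle w,L_ev\rangle=\ell_\Gamma(\Gamma(v,w))$ is symmetric, so $L_e$ is self-adjoint. On the other hand, $L_e-\id$ lies in $\fg$ and annihilates $e$, so it is skew-adjoint by \eqref{eq:f3}. Hence $L_e=\id$, that is, $L_ue=u$ for all $u$.

Now \eqref{eq:f3} reads
\[
\langle\Gamma(u,v),w\rangle+\langle v,\Gamma(u,w)\rangle=-D^3f_e[u,v,w].
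\]
Interchanging $u$ and $v$ gives $\langle v,L_wu\rangle=\langle u,L_wv\rangle$, so every $L_w$ is self-adjoint. The subgroup $\mathcal H$ of $\Aut(C)$ generated by the maps $\exp L_w$ is therefore closed under adjoints. Thus it also preserves $C^*$, regarded as a subset of $\cV$. The point $e$ is interior to both cones, and $\mathcal He$ is a neighborhood of $e$ because $L_we=w$.

The group $\mathcal H$ acts isometrically for the Thompson metric of either cone. Hence $\mathcal He$ contains a ball of fixed radius about each of its points, and so it is open and closed in both interiors. We conclude that $C^\circ=\mathcal He=(C^*)^\circ$, and $C$ is symmetric.
\end{proof}

\begin{theorem}\label{thm:cones}
The interior of a proper cone carries a geodesically complete monotone connection if and only if the cone is symmetric.
\end{theorem}
\begin{proof}
On a symmetric cone, take the canonical connection. If $C$ is not symmetric, take $z$ from Proposition~\ref{prop:dichotomy}. A monotone connection has $\Gamma_x\in\fg^{(1)}$ for every $x$, by Proposition~\ref{prop:criterion}. So $s\mapsto x-sz$ is a geodesic, and it leaves $C^\circ$ in finite time.
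\end{proof}

Finally we extend the Riemannian part of Theorem~\ref{thm:trace} to all cones that are not direct sums of two nonzero cones. We need a theorem going back to Alexandrov and to Noll and Sch\"affer, in the form given in \cite[Theorem 1.1]{LGI}: if each extreme ray of a proper cone $C$ lies in the span of the others, then every order automorphism of $C^\circ$ is affine.

\begin{theorem}
Let $C$ be an indecomposable proper cone of dimension at least two. A complete Riemannian metric on $C^\circ$ is monotone if and only if $C$ is symmetric and the metric is invariant under the identity component of $\Aut(C)$.
\end{theorem}
\begin{proof}
All invariant Riemannian metrics on a symmetric space have the same connection \cite[Chapter IV]{H}. This proves sufficiency.

Let the metric be complete and monotone. By Theorem~\ref{thm:cones}, $C$ is symmetric. Take $\sigma$ from Lemma~\ref{lem:parallel}. The integral curves of $\sigma$ are geodesics, so its flow is defined for all times. Since $D\sigma_x=\Gamma_x(\sigma(x),\cdot)\in\fg$, the derivatives of the flow lie in $\Aut(C)$. The flow therefore consists of order automorphisms of $C^\circ$. An extreme ray outside the span of the others would split off as a direct summand, so these automorphisms are affine. They fix the vertex of $C$, hence they are linear. Thus $\sigma(x)=Tx$, where $T\in\fg$ and $TC\subseteq C$.

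If $h$ spans a ray exposed by $\xi\in C^*$, then $Th\in C$ and $\xi(Th)=0$, so $h$ is an eigenvector of $T$. By Straszewicz's theorem the same holds for every extreme ray. So $C$ is the direct sum of its intersections with the eigenspaces of $T$, and $T$ must be a positive scalar.

The equation $D\sigma_x[v]=\Gamma_x(v,\sigma(x))$ now reads $\Gamma_x(v,x)=v$. By \eqref{eq:ell}, $\ell_{\Gamma_x}=-Df_x$, and this determines $\Gamma_x$. The same argument applies to the metric $D^2f$, so the connection is the canonical one. A parallel metric is invariant under the transvections, and these generate the identity component of $\Aut(C)$ \cite{FK}.
\end{proof}

\end{document}
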